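\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{\mathbf{P}\{#1\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The distribution of the diameter of a random sample in the unit
  ball over its whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $n$ independent points be uniformly distributed in the unit ball
  of an arbitrary norm on $\R^d$, $d\geq2$. We find the logarithm of
  the probability that their diameter is at most $2-s$, with an error
  $o(n^{(d-1)/(d+1)})$ that is uniform in $0\leq s<2$. The Weibull
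  limit law of Mayer and Molchanov is extended to all norms that
  satisfy a necessary and sufficient integrability condition on the
  curvature, and the exact range of the Weibull approximation is
  determined. For fixed $s$ the second-order term is proportional to
  the affine surface area of the ball. In the plane its coefficient is
  identified by means of a quartic oscillator.

  \medskip\noindent AMS 60D05; 60F10; 60G55; 60G70
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P_n$ be the \emph{random polytope} spanned by i.i.d. points
$\xi_1,\dots,\xi_n$ in $\R^d$, $d\geq2$. Its \emph{diameter} is the
largest distance between two of these points. For the uniform
distribution in the unit disk, Appel, Najim and Russo \cite{anr} found
the order of $2-\diam P_n$. Mayer and Molchanov \cite[Th.~1.1]{mm} and,
independently, Lao (see \cite{lao,lm}) proved that for the uniform
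distribution in the Euclidean unit ball
\begin{equation}
  \label{eq:mm}
  \Prob{n^{\frac4{d+3}}(2-\diam P_n)\leq t}\to
  1-\exp\Big\{-\frac{2^dd\,\Gamma(\frac d2+1)\,t^{\frac{d+3}2}}
  {\sqrt\pi(d+1)(d+3)\Gamma(\frac{d+1}2)}\Big\}
\end{equation}
for each fixed $t>0$.

Later work has mostly dealt with other distributions. Lao and Mayer
\cite{lm} allow non-uniform directions and bound the error of the
underlying Poisson approximation. Schrempp \cite{schr} treats smooth
sets with a single longest chord, and ellipsoids with several major
axes are settled in \cite{hen,hj}. For unbounded samples see
\cite{jj} and \cite{dfs}, where some non-Euclidean norms are also
considered. These results describe the typical fluctuations of the
diameter. They do not say how far $t$ in (\ref{eq:mm}) may grow with
$n$, or what replaces the Weibull law afterwards.

We answer both questions, without assuming that the ball is Euclidean
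or smooth. From now on $\|\cdot\|$ is \emph{any} norm on $\R^d$, the
points $\xi_i$ are uniform in its unit ball $B$, diameters are measured
in this norm, and
\begin{displaymath}
  Q_n(s)=\Prob{\diam P_n\leq 2-s}\,,\quad 0\leq s<2\,.
\end{displaymath}
Put $m=d-1$, $\gamma=(d+3)/2$ and $c_0=\pi^{m/2}/\Gamma(\gamma+1)$, and
write $|\cdot|$ for the Euclidean norm and $\mu_k$ for the
$k$-dimensional volume.

The answer involves one function that depends only on $d$. Let $\Pi'$
and $\Pi''$ be independent Poisson processes of unit intensity on
$\R^m\times[0,\infty)$, let $C_L=[0,L)^m$, and define
\begin{multline}
  \label{eq:phi}
  \phi(t)=-\lim_{L\to\infty}L^{-m}\log\mathbf{P}\{h+k+|v-w|^2\geq t
  \text{ for all}\\ (v,h)\in\Pi',\ (w,k)\in\Pi''
  \text{ with } v,w\in C_L\}\,.
\end{multline}
The limit exists by Lemma~\ref{le:phi}. Set
$\phi(t,\beta)=\beta\phi(t/\beta)$ for $\beta>0$ and $\phi(t,0)=t$.

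The norm enters through its curvature. Let $\sigma$ be the distribution
of $\xi_1/\|\xi_1\|$. At $\sigma$-almost every $z\in\partial B$ there
exist the outer unit normal $\nu(z)$ and the generalised Gauss
curvature $K(z)$, see \cite{schn}. Define
\begin{gather*}
  \kappa(z)=\frac{K(z)}{\langle z,\nu(z)\rangle^{d+1}}\,,\qquad
  b(z)=\big(4^{-m}\mu_d(B)^2\kappa(z)\big)^{\frac1{d+1}}\,,\\
  \Phi_B(t)=\frac d2\int\phi(t,b(z))\,\sigma(dz)\,,\qquad
  \Psi_B(t)=\frac d2\,t-\Phi_B(t)\,.
\end{gather*}

\begin{theorem}
  \label{th:main}
  For every norm on $\R^d$, $d\geq2$, as $n\to\infty$,
  \begin{equation}
    \label{eq:main}
    \log Q_n(s)=d(n-1)\log\Big(1-\frac s2\Big)
    +n^{\frac{d-1}{d+1}}\Big(\Psi_B\big(n^{\frac2{d+1}}s\big)+o(1)\Big)
  \end{equation}
  uniformly in $0\leq s<2$. The function $\phi$ is convex and
  continuously differentiable, and $t-\phi(t)$ is non-decreasing with a
  limit $\tau_d\in(0,\infty)$. Furthermore,
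  \begin{equation}
    \label{eq:asa}
    \Psi_B(\infty)=\lim_{t\to\infty}\Psi_B(t)
    =\frac{\tau_d}2\,(4\mu_d(B))^{-\frac{d-1}{d+1}}
    \int_{\partial B}K^{\frac1{d+1}}\,d\mu_{d-1}\,.
  \end{equation}
\end{theorem}

The integral in (\ref{eq:asa}) is the \emph{affine surface area} of
$B$, which is known to govern the expected volume of $P_n$
\cite{schu}. For $s=o(n^{-2/(d+1)})$ the two terms in (\ref{eq:main})
cancel to leading order. This range is described by
\begin{displaymath}
  c_B=\frac{dc_0}2\int b^{1-\gamma}\,d\sigma
  =\frac{2^{d-2}dc_0}{\mu_d(B)}\int\kappa^{-1/2}\,d\sigma\in(0,\infty]\,.
\end{displaymath}

\begin{theorem}
  \label{th:weibull}
  For every norm and every sequence $0<s_n=o(n^{-2/(d+1)})$,
  \begin{equation}
    \label{eq:weibull}
    -\frac{\log Q_n(s_n)}{n^2s_n^\gamma}\to c_B\,.
  \end{equation}
  In particular, $n^{4/(d+3)}(2-\diam P_n)$ has the limit distribution
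  $1-\exp\{-c_Bt^\gamma\}$ if $c_B<\infty$, and tends to zero in
  probability otherwise.

  If $c_B<\infty$, then (\ref{eq:weibull}) fails for every other
  sequence $s_n\in(0,1]$, and, uniformly in $0<s<2$,
  \begin{equation}
    \label{eq:uniform}
    \log Q_n(s)\sim 2n\log\Big(1-\frac s2\Big)\,\frac{\Phi_B(t)}t\,,
    \qquad t=n^{\frac2{d+1}}s\,.
  \end{equation}
\end{theorem}

For the Euclidean norm $c_B$ is the constant in (\ref{eq:mm}). In this
case Theorem~\ref{th:euclid} also gives the exact range in which
$Q_n(s)\sim\exp\{-c_Bn^2s^\gamma\}$, and the exact rate of convergence
in (\ref{eq:mm}). In the plane the constant in (\ref{eq:asa}) can be
identified.

\begin{theorem}
  \label{th:plane}
  The constant $\tau_2$ is the unique $r>0$ such that the lowest
  eigenvalue of the operator
  \begin{equation}
    \label{eq:osc}
    -\frac{d^2}{du^2}+\frac14(u^2+r)^2+3u
  \end{equation}
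  in $L^2(\R)$ equals zero.
\end{theorem}

We do not have such a description of $\tau_d$ for $d\geq3$. Outside the
range of Theorem~\ref{th:euclid}, the tail asymptotics obtained here
concern $\log Q_n$ rather than $Q_n$.

As in \cite{mm}, we begin with a Poisson process, split the boundary
into blocks and then de-Poissonise. However, for $s$ of order
$n^{-2/(d+1)}$ a point belongs to several long pairs, so that Poisson
approximation of the number of such pairs is not available. The
parabolic scaling that leads to (\ref{eq:phi}) is familiar from the
theory of convex hulls \cite{csy}. A related planar interface model,
with a correction term of the same order, appears in the study of the
Widom--Rowlinson droplet in \cite{hjkp}. Larger values of $s$ are
reduced to the scale $n^{-2/(d+1)}$ by combining the Brunn--Minkowski
inequality with an entropy bound for convex sets.

Sections~\ref{sec:poisson} and \ref{sec:depois} deal with this critical
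scale. Theorems~\ref{th:main}, \ref{th:weibull} and \ref{th:plane} are
proved in Sections~\ref{sec:large}, \ref{sec:weibull} and
\ref{sec:plane}, respectively. Section~\ref{sec:examples} is devoted to
the Euclidean ball and other examples.

\bigskip

A dilation of $B$ changes none of $Q_n$, $\Phi_B$ and $c_B$, so we
assume $\mu_d(B)=1$ in Sections~\ref{sec:poisson}--\ref{sec:weibull}.
The \emph{depth} of $x\in B$ is $a(x)=1-\|x\|$. Given $s$, a pair
$x,y\in B$ is called \emph{long} if $\|x-y\|>2-s$. Then $a(x)+a(y)<s$.
We write $f\asymp g$ if $f/g$ lies between two positive constants.

\section{Poisson processes at the critical scale}
\label{sec:poisson}

For a Poisson process $\Pi$ with a non-atomic intensity measure
$\varrho$ and a measurable set $E$ of ordered pairs, put
\begin{displaymath}
  \Lambda(E)=-\log\Prob{(\Pi\times\Pi)\cap E=\emptyset}\,.
\end{displaymath}

\begin{lemma}
  \label{le:basic}
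  \begin{itemize}
  \item[(a)] $\Lambda$ is monotone and subadditive.
  \item[(b)] If $E_i\subset S_i\times S_i$ for disjoint sets $S_i$,
    then $\Lambda(\cup E_i)=\sum\Lambda(E_i)$.
  \item[(c)] If each pair from $E$ has a component in $S$, then
    $\Lambda(E)\leq\varrho(S)$.
  \item[(d)] If $E,E'\subset S\times S'$ for disjoint $S$ and $S'$ of
    finite measure, then
    \begin{displaymath}
      e^{-\varrho(S\cup S')}\varrho^{\otimes2}(E)\leq\Lambda(E)
      \leq\varrho^{\otimes2}(E)\,,\qquad
      |\Lambda(E)-\Lambda(E')|\leq\varrho^{\otimes2}(E\triangle E')\,.
    \end{displaymath}
  \end{itemize}
\end{lemma}
\begin{proof}
  Decreasing events for a Poisson process are positively correlated
  \cite[Th.~20.4]{lp}, which gives (a). Part (b) follows from
  independence, and (c) from $\Prob{\Pi\cap S=\emptyset}=e^{-\varrho(S)}$.

  The lower bound in (d) is the probability that $S$ and $S'$ contain
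  one point each and that these points form a pair from $E$. So it is
  at most $1-e^{-\Lambda(E)}\leq\Lambda(E)$. Let $\zeta$ be the measure
  of the set of $y\in S'$ such that $(x,y)\in E$ for some $x\in\Pi$. By
  Jensen's inequality,
  \begin{equation}
    \label{eq:jensen}
    \Lambda(E)=-\log\E e^{-\zeta}\leq\E\zeta\leq\varrho^{\otimes2}(E)\,.
  \end{equation}
  The last assertion follows from this and (a).
\end{proof}

Regard $(\Pi',\Pi'')$ as one Poisson process on two copies of the
half-space. For a non-negative definite quadratic form $M$ on $\R^m$ and
sets $C,C'\subset\R^m$, let $\Lambda_{M,t}(C,C')$ be the value of
$\Lambda$ on the set of pairs $(v,h),(w,k)$, taken from the first and
the second copy, such that
\begin{displaymath}
  v\in C\,,\quad w\in C'\,,\quad h+k+M(v-w)<t\,.
\end{displaymath}
By (c), $\Lambda_{M,t}(C,C')\leq t\mu_m(C)$. By (d),
$\Lambda_{M,t}(C_L,C_L)$ is continuous in $(M,t)$, and so is
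$\Lambda_{M,t}(C_L,\R^m)$ for positive definite $M$.

\begin{lemma}
  \label{le:phi}
  The limit (\ref{eq:phi}) exists and is continuous in $t$. For $t>0$
  we have $0<\phi(t)\leq t$ and $\phi(t)<c_0t^\gamma$. Moreover,
  $\phi(t)\sim c_0t^\gamma$ as $t\downarrow0$ and $\phi(t)\sim t$ as
  $t\to\infty$. If $\beta=(\det M)^{1/(d+1)}$, then
  \begin{displaymath}
    \lim_{L\to\infty}L^{-m}\Lambda_{M,t}(C_L,C_L)=\phi(t,\beta)\,.
  \end{displaymath}
  If $\beta>0$, then $L^{-m}\Lambda_{M,t}(C_L,\R^m)$ has the same limit.
\end{lemma}
\begin{proof}
  Let $I(v)=|v|^2$. For a half-open parallelepiped $C$ put
  \begin{displaymath}
    \phi^-(C)=\Lambda_{I,t}(C,C)/\mu_m(C)\,,\qquad
    \phi^+(C)=\Lambda_{I,t}(C,\R^m)/\mu_m(C)\,.
  \end{displaymath}
  Pack a large cube with translates of $C$ and cover it with translates
  of another parallelepiped $C'$. As the cube grows, (a) and (b) yield
  $\phi^-(C)\leq\phi^+(C')\leq t$. Only pairs with $|v-w|<\sqrt t$
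  matter, so (a) and (c) give $\phi^+(LC)-\phi^-(LC)=O(1/L)$. Hence,
  for every $C$, both $\phi^-(LC)$ and $\phi^+(LC)$ converge to
  $\phi(t)=\sup\phi^-=\inf\phi^+$.

  The set of pairs that defines $\phi^+(C)$ has measure
  \begin{displaymath}
    \mu_m(C)\int_{\R^m}\tfrac12(t-|v|^2)_+^2\,dv=c_0t^\gamma\mu_m(C)\,.
  \end{displaymath}
  Thus $|\phi(t)-\phi(t')|\leq c_0|t^\gamma-t'^\gamma|$. Also
  $\phi(t)\leq\phi^+(C_1)<c_0t^\gamma$, because $\zeta$ in
  (\ref{eq:jensen}) is not constant. For $L>2$ the lower bound in (d)
  gives
  \begin{displaymath}
    \phi(t)\geq\phi^-(C_{L\sqrt t})\geq
    e^{-2L^mt^{1+m/2}}(1-2/L)^mc_0t^\gamma\,,
  \end{displaymath}
  which proves the positivity and the asymptotics at zero. On the event
  in (\ref{eq:phi}) with $L=1$, the smallest heights of the two
  processes over $C_1$ add up to at least $t-m$. They are independent
  standard exponential variables, so $\phi(t)\geq t-m-\log(1+t-m)$ for
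  $t>m$.

  If $\beta>0$, the map $(v,h)\mapsto(\beta^{-1/2}M^{1/2}v,h/\beta)$
  preserves volume, turns $(M,t)$ into $(I,t/\beta)$ and $C_L$ into a
  parallelepiped of volume $\beta L^m$. This gives both limits. If
  $\beta=0$, use $\Lambda_{M,t}\geq\Lambda_{M+\eta I,t}$, let
  $\eta\downarrow0$ and recall that $\phi(t)\sim t$ at infinity.
\end{proof}

By Alexandrov's theorem and homogeneity, the norm has a second-order
Taylor expansion at $\sigma$-almost all $z\in\partial B$. We call such
points and their positive multiples \emph{normal}. The gradient at $z$
is $\nu(z)/\langle z,\nu(z)\rangle$. The Hessian $H_z$ annihilates $z$,
and its restriction to $\nu(z)^\perp$ is the second fundamental form
divided by $\langle z,\nu(z)\rangle$. Therefore
\begin{equation}
  \label{eq:gram}
  \det\big(H_z(e_i,e_j)\big)_{i,j\leq m}
  =\kappa(z)\det(e_1,\dots,e_m,z)^2
\end{equation}
for an orthonormal basis $e_1,\dots,e_m$ of $\nu(z)^\perp$. The identity
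extends to arbitrary $e_i$, since both sides behave in the same way
under linear substitutions and under addition of multiples of $z$.

Let $V$ be the union of the $d$ relatively open facets of $[-1,1]^d$ on
which a coordinate equals $+1$. Let $N$ be the restriction of the norm
to $V$. We say that $x=(1-a)v/N(v)$ lies \emph{over} $v$. Almost every
point of $B$ lies over a unique point of $V\cup(-V)$, and the volume
element is $N(v)^{-d}(1-a)^m\,da\,dv$. Fix $t>0$ and, for normal
$v\in V$, put
\begin{displaymath}
  M_v=\frac{D^2N(v)}{4N(v)^{d+1}}\,,\qquad t_v=\frac t{N(v)^d}\,,\qquad
  \beta_v=(\det M_v)^{\frac1{d+1}}\,.
\end{displaymath}
With $z=v/N(v)$, the restriction of $H_z$ to the directions of the facet
is $N(v)D^2N(v)$. So (\ref{eq:gram}) gives
$\kappa(z)=N(v)^{d+1}\det D^2N(v)$, that is, $\beta_v=N(v)^{-d}b(z)$.
Consequently,
\begin{equation}
  \label{eq:chart}
  \Phi_B(t)=\int_V\phi(t_v,\beta_v)\,dv\,.
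\end{equation}

Call a compact set $A\subset V$ of normal points \emph{regular} if
$D^2N$ restricted to $A$ is continuous and the remainder estimate in the
Taylor expansion of $N$ at $v$ is uniform in $v\in A$. By the theorems
of Lusin and Egorov, every measurable subset of $V$ contains regular
sets of almost the same measure.

Let $\Pi_\lambda$ be the Poisson process of constant intensity $\lambda$
on $B$. In the rest of this section $\eps=\lambda^{-1/(d+1)}$ and
$s=t\eps^2$.

\begin{lemma}
  \label{le:local}
  Let $A$ be regular.
  \begin{itemize}
  \item[(i)] Fix $R>0$. For $v_0\in A$ and Borel sets
    $C,C'\subset\{v\in\R^m:|v|\leq R\}$, let $E$ be the set of long
    pairs $(x,y)$ with $x$ over $v_0+\eps C$ and $-y$ over
    $v_0+\eps C'$. Then
    $\Lambda(E)=\Lambda_{M_{v_0},t_{v_0}}(C,C')+o(1)$ as
    $\eps\downarrow0$, uniformly in $v_0$, $C$ and $C'$.
  \item[(ii)] If $\beta_v>0$ on $A$, then there exists $R$ with the
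    following property for all small $\eps$. If $(x,y)$ is long and $x$
    lies over $v_0\in A$, then $-y$ lies over a point $w\in V$ with
    $|w-v_0|\leq R\eps$.
  \end{itemize}
\end{lemma}
\begin{proof}
  (i) Let $x$ and $-y$ lie over $v=v_0+\eps v'$ and $w=v_0+\eps w'$ and
  have depths $a,a'\leq 2s$. Put
  \begin{displaymath}
    h=\frac{1-(1-a)^d}{d\eps^2N(v)^d}\,,\qquad
    k=\frac{1-(1-a')^d}{d\eps^2N(w)^d}\,.
  \end{displaymath}
  In the coordinates $(v',h)$ and $(w',k)$ the process has unit
  intensity. We have $x-y=\alpha v+\alpha'w$ with $\alpha=(1-a)/N(v)$
  and $\alpha'=(1-a')/N(w)$, whence
  \begin{displaymath}
    2-\|x-y\|=a+a'+\Big[\alpha N(v)+\alpha'N(w)
    -(\alpha+\alpha')N\Big(\frac{\alpha v+\alpha'w}{\alpha+\alpha'}\Big)\Big].
  \end{displaymath}
  Insert the Taylor expansion at $v_0$ into the bracket. The affine part
  cancels, and the quadratic part contributes the value of $D^2N(v_0)$
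  on $v-w$ multiplied by $\alpha\alpha'/(2(\alpha+\alpha'))$. Thus,
  uniformly for $v_0\in A$ and $|v'|,|w'|\leq R$,
  \begin{equation}
    \label{eq:expansion}
    \frac{2-\|x-y\|}{\eps^2N(v_0)^d}=h+k+M_{v_0}(v'-w')+o(1)\,.
  \end{equation}
  So the two sets of pairs in question differ by a set of measure
  $o(1)$, and Lemma~\ref{le:basic}(d) applies.

  (ii) The segment $[x,-y]$ lies in $B$ and its midpoint has depth less
  than $s/2$. By convexity, all its points have depth less than $s$. If
  the assertion fails for $R$, then the segment contains a point $x'$
  over $v_0+\eps w'$ with $|w'|=R$, and $\|x+x'\|>2-2s$. Applied to $x$
  and $-x'$, (\ref{eq:expansion}) gives $M_{v_0}(w')\leq2t_{v_0}+o(1)$.
  This is impossible for large $R$, since $M_v$ is uniformly positive
  definite on $A$.
\end{proof}

\begin{theorem}
  \label{th:poisson}
  For every $t>0$,
  \begin{displaymath}
    -\lim_{\lambda\to\infty}\lambda^{-\frac{d-1}{d+1}}
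    \log\Prob{\diam\Pi_\lambda\leq2-t\lambda^{-\frac2{d+1}}}=\Phi_B(t)\,.
  \end{displaymath}
\end{theorem}
\begin{proof}
  We need the limit of $\eps^m\Lambda(E)$, where $E$ is the set of all
  long pairs. Divide each facet by a grid of cubes with side $L\eps$.

  Let $A$ be regular. In each cube $C$ that meets $A$ choose
  $v_C\in A$, and keep only the long pairs with $x$ and $-y$ over the
  same such cube. By Lemma~\ref{le:basic}(b) and
  Lemma~\ref{le:local}(i),
  \begin{displaymath}
    \Lambda(E)\geq\sum_C\big(\Lambda_{M_{v_C},t_{v_C}}(C_L,C_L)+o(1)\big)\,.
  \end{displaymath}
  The union of these cubes contains the compact set $A$ and lies in its
  $O(\eps)$-neighbourhood, and the summand is a continuous function of
  $v_C\in A$. Hence
  \begin{displaymath}
    \liminf_{\eps\downarrow0}\eps^m\Lambda(E)\geq
    \int_AL^{-m}\Lambda_{M_v,t_v}(C_L,C_L)\,dv\,.
  \end{displaymath}
  Let $L\to\infty$ and then let $A$ exhaust $V$. By Lemma~\ref{le:phi},
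  bounded convergence and (\ref{eq:chart}), the lower limit is at least
  $\Phi_B(t)$.

  Now let $A$ be a regular subset of $V_+=\{v:\beta_v>0\}$. Write
  $E=E_1\cup E_2$, where $E_1$ consists of the long pairs with neither
  point over $A\cup(-A)$. Every long pair contains a point of depth less
  than $s/2$. By Lemma~\ref{le:basic}(c),
  \begin{displaymath}
    \eps^m\Lambda(E_1)\leq\eps^m\lambda s\int_{V\setminus A}N(v)^{-d}\,dv
    =\int_{V\setminus A}t_v\,dv\,.
  \end{displaymath}
  By Lemma~\ref{le:local}(ii) and the symmetry of $B$, each pair from
  $E_2$ can be ordered so that $x$ lies over a point $v$ within distance
  $R\eps$ of $A$, and $-y$ lies over a point within distance $R\eps$ of
  $v$. Sort these pairs by the cube $C$ that contains $v$, and choose
  $v_C\in A$ within distance $R\eps$ of $C$. Subadditivity and
  Lemma~\ref{le:local}(i) give, as before,
  \begin{displaymath}
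    \limsup_{\eps\downarrow0}\eps^m\Lambda(E_2)\leq
    \int_AL^{-m}\Lambda_{M_v,t_v}(C_L,\R^m)\,dv\,.
  \end{displaymath}
  Add the two bounds, let $L\to\infty$ and let $A$ exhaust $V_+$. Since
  $\phi(t_v,0)=t_v$, the upper limit is at most $\Phi_B(t)$.
\end{proof}

\section{De-Poissonisation}
\label{sec:depois}

The monotonicity argument of \cite[Sec.~3]{mm} still applies, because
the probabilities in Theorem~\ref{th:poisson} decay more slowly than
exponentially in $\lambda$.

\begin{theorem}
  \label{th:depois}
  For every $t>0$,
  \begin{displaymath}
    -\lim_{n\to\infty}n^{-\frac{d-1}{d+1}}
    \log Q_n\big(tn^{-\frac2{d+1}}\big)=\Phi_B(t)\,.
  \end{displaymath}
\end{theorem}
\begin{proof}
  Fix $\eta\in(0,1)$. As $Q_n(s)$ is non-increasing in $n$, the Chernoff
  bounds for the Poisson distribution show that, for some $c(\eta)>0$
  and all large $n$,
  \begin{displaymath}
    \Prob{\diam\Pi_{(1+\eta)n}\leq2-s}-e^{-c(\eta)n}\leq Q_n(s)
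    \leq2\,\Prob{\diam\Pi_{(1-\eta)n}\leq2-s}\,.
  \end{displaymath}
  By Theorem~\ref{th:poisson}, all limit points of the sequence in
  question lie between the two numbers
  $(1\pm\eta)^{m/(d+1)}\Phi_B((1\pm\eta)^{2/(d+1)}t)$. The function
  $\Phi_B$ is continuous by bounded convergence, so it remains to let
  $\eta\downarrow0$.
\end{proof}

\section{Large deviations}
\label{sec:large}

For $W\subset\R^d$ let $\sC(W)\subset\R^{dn}$ be the set of $n$-tuples
of points from $W$ with diameter at most $2$. Put
$Y_n(\rho)=\rho^{-d}\mu_{dn}(\sC(\rho B))$ for $\rho\geq1$. Then
$Y_n(1)=1$ and, by scaling,
\begin{equation}
  \label{eq:scaling}
  Q_n(s)=\Big(1-\frac s2\Big)^{d(n-1)}Y_n\Big(\frac2{2-s}\Big)\,.
\end{equation}
We use Bronshtein's theorem \cite{bron}: for $0<\delta\leq1$, the family
of non-empty compact convex subsets of a fixed ball in $\R^d$ can be
split into at most $\exp\{c\,\delta^{-(d-1)/2}\}$ classes, each of
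diameter at most $\delta$ in the Hausdorff metric. The choice of the
norm affects only the constant $c$.

\begin{lemma}
  \label{le:entropy}
  The function $Y_n$ is non-decreasing. There is a constant $c$,
  independent of $n$, such that its limit at infinity satisfies
  \begin{displaymath}
    Y_n(\infty)\leq\exp\{c\,\delta^{-m/2}\}\,Y_n(1+\delta)\,,\quad
    0<\delta\leq1\,.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Take the first point and the differences $y_i=x_i-x_1$ as variables.
  Then $Y_n(\rho)$ is the integral of
  \begin{displaymath}
    \mu_d\{x\in B:\ x+y_i/\rho\in B,\ i=2,\dots,n\}
  \end{displaymath}
  over all $y_2,\dots,y_n$ with $\diam\{0,y_2,\dots,y_n\}\leq2$. By
  convexity the integrand is non-decreasing in $\rho$, and it tends to
  $1$. Thus $Y_n(\infty)$ is the volume of the set of $n$-tuples of
  diameter at most $2$ with $x_1\in B$.

  The convex hull of such a tuple lies in $3B$. Apply Bronshtein's
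  theorem to $3B$ and choose a set $W_0$ of diameter at most $2$ from
  every class that contains one. Each tuple then belongs to one of the
  sets $\sC(W)$ with $W=W_0+\delta B$. Since
  $\frac12(W-W)\subset(1+\delta)B$, the triangle inequality shows that
  \begin{displaymath}
    \tfrac12\big(\sC(W)-\sC(W)\big)\subset\sC((1+\delta)B)\,.
  \end{displaymath}
  The Brunn--Minkowski inequality in $\R^{dn}$ now gives
  $\mu_{dn}(\sC(W))\leq(1+\delta)^dY_n(1+\delta)$. Sum over $W$ and
  absorb $(1+\delta)^d$ into the exponential factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  For $t\in[0,\infty]$ put $s=tn^{-2/(d+1)}$ and
  \begin{displaymath}
    F_n(t)=n^{-\frac{d-1}{d+1}}\log Y_n\Big(\frac2{2-s}\Big)\,,
  \end{displaymath}
  where the argument of $Y_n$ is understood as $\infty$ if $s\geq2$.
  By (\ref{eq:scaling}) and Theorem~\ref{th:depois},
  $F_n(t)\to\Psi_B(t)$ for finite $t$. The functions $F_n$, and
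  therefore $\Psi_B$, are non-decreasing. Lemma~\ref{le:entropy} with
  $\delta=s/(2-s)\geq s/2$ shows that, for fixed $t>0$ and large $n$,
  \begin{displaymath}
    F_n(t)\leq F_n(\infty)\leq F_n(t)+c\,(t/2)^{-m/2}\,.
  \end{displaymath}
  Hence $\Psi_B(\infty)<\infty$ and $F_n(\infty)\to\Psi_B(\infty)$.
  Monotone functions that converge pointwise to a continuous function
  on the compact interval $[0,\infty]$ converge uniformly. This proves
  (\ref{eq:main}).

  The properties of $\phi$ can be read off from a Euclidean ball, for
  which $b$ is a positive constant. We have just seen that $t-\phi(t)$
  is non-decreasing and bounded. Its limit $\tau_d$ is positive, since
  $\phi(t)<c_0t^\gamma<t$ for small $t$. For a general norm, monotone
  convergence gives $\Psi_B(\infty)=\frac d2\tau_d\int b\,d\sigma$. This
  is (\ref{eq:asa}), because $\sigma$ has the density
  $\langle z,\nu(z)\rangle/(d\,\mu_d(B))$ with respect to $\mu_{d-1}$.

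  The diameter is a convex function on $B^n$. So $\log Q_n$ is concave
  by the Brunn--Minkowski inequality, and $\phi$ is convex by
  Theorem~\ref{th:depois}. Finally, let $g(\theta)$ be the limit
  (\ref{eq:phi}) for $t=1$ and processes of intensity $\theta$. By
  scaling, $\phi(t)=t^{-m/2}g(t^{(d+1)/2})$. The probability that defines
  $g(\theta)$, multiplied by $e^{2\theta L^m}$, is a power series in
  $\theta$ with non-negative coefficients. Therefore $2e^x-g(e^x)$ is
  convex in $x$, so that the right derivative of $\phi$ never exceeds
  the left one. A convex function with this property is continuously
  differentiable.
\end{proof}

\section{The Weibull approximation}
\label{sec:weibull}

The first lemma is proved by successive conditioning, in the spirit of
\cite{bs}. Its second part corresponds to the first two terms of a Mayer
expansion. Let $\sim$ be a symmetric measurable relation on $B$, and put
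\begin{displaymath}
  q(x)=\Prob{x\sim\xi_1}\,,\quad p=\E q(\xi_1)\,,\quad
  p_2=\E q(\xi_1)^2\,,\quad w=\Prob{q(\xi_1)>0}\,.
\end{displaymath}
Let $\tilde Q_n$ be the probability that no two of $\xi_1,\dots,\xi_n$
are related.

\begin{lemma}
  \label{le:mayer}
  If $w\leq\frac12$, then $-\log\tilde Q_n\leq\binom n2p\,(1-w)^{-2}$.
  If, in addition, no three points are pairwise related and
  $\theta=n\sup q\leq1$, then
  \begin{equation}
    \label{eq:mayer}
    \log\tilde Q_n=-\binom n2p+3\binom n3p_2+O\big((\theta+w)n^3p_2\big)
  \end{equation}
  with an absolute constant. In particular,
  $-\log\tilde Q_n=\binom n2p\,(1+O(\theta))$.
\end{lemma}
\begin{proof}
  Let $\mathbf{P}_k$, $k<n$, be the law of $\xi_1,\dots,\xi_k$ given that
  no two of them are related. Let $\pi_k(x)$ be the
  $\mathbf{P}_k$-probability that $x$ is related to one of them. With
  $\xi$ uniform in $B$, put
  $\alpha_k=\E\pi_k(\xi)=1-\tilde Q_{k+1}/\tilde Q_k$. Since $\pi_k$
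  vanishes where $q$ does, $\alpha_k\leq w$. The joint density of $j$
  points under $\mathbf{P}_k$ is at most
  $\tilde Q_{k-j}/\tilde Q_k\leq(1-w)^{-j}$. Hence
  $\pi_k\leq kq/(1-w)$ and $\alpha_k\leq kp/(1-w)$. The first assertion
  follows by summing $-\log(1-\alpha_k)\leq\alpha_k/(1-w)$ over $k<n$.

  The density of one point under $\mathbf{P}_k$ equals
  \begin{displaymath}
    \frac{1-\pi_{k-1}(y)}{1-\alpha_{k-1}}=1-\pi_{k-1}(y)+O(np)\,.
  \end{displaymath}
  At an unrelated pair $y,y'$, the density of two points is
  $\tilde Q_{k-2}/\tilde Q_k$ times a number between
  $1-\pi_{k-2}(y)-\pi_{k-2}(y')$ and $1$, so it is $1+O(\theta)$. Two
  points related to $x$ are not related to each other. The Bonferroni
  inequalities of orders two and three therefore give
  \begin{multline*}
    \pi_k(x)=kq(x)-k\E\big(\Ind_{x\sim\xi}\,\pi_{k-1}(\xi)\big)
    -\binom k2q(x)^2\\
    +O\big(n^2pq(x)+\theta n^2q(x)^2\big)\,.
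  \end{multline*}
  In particular, $\pi_k=kq+O(\theta nq)$. Use this for $\pi_{k-1}$,
  integrate over $x$ and note that $p^2\leq wp_2$. The result is
  \begin{displaymath}
    \alpha_k=kp-3\binom k2p_2+O\big((\theta+w)n^2p_2\big)\,.
  \end{displaymath}
  Since $\log(1-\alpha_k)=-\alpha_k+O(n^2p^2)$, summation yields
  (\ref{eq:mayer}). The last assertion follows from $np_2\leq\theta p$.
\end{proof}

Let $p(s)$ be the probability that $\xi_1,\xi_2$ form a long pair. For
$x\in B$ put $S_x=\{y:\|x\pm y\|\leq1\}$, so that $x+S_x$ is the
\emph{Macbeath region} of $x$, see \cite{bl}. In the variables
$x=(\xi_1-\xi_2)/2$ and $y=(\xi_1+\xi_2)/2$,
\begin{equation}
  \label{eq:p}
  p(s)=2^d\!\!\int\limits_{a(x)<s/2}\!\!\mu_d(S_x)\,dx
  =2^dd\int\!\!\int_0^{s/2}\mu_d(S_{(1-a)z})(1-a)^m\,da\,\sigma(dz)\,.
\end{equation}
The next lemma allows us to pass to the limit in (\ref{eq:p}) without
any smoothness. Functions on $\partial B$ are extended to be constant
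along rays, and $Tg(x)$ denotes the mean value of $g$ over
$x+\frac12S_x$.

\begin{lemma}
  \label{le:macbeath}
  There is a constant $c_1$ such that, for $0<a(x)\leq\frac14$,
  \begin{equation}
    \label{eq:mac1}
    \mu_d(S_x)\leq c_1a(x)^{\frac{d+1}2}\,T(\kappa^{-1/2})(x)\,.
  \end{equation}
  For $s\leq\frac12$ and every measurable $g\geq0$ on $\partial B$,
  \begin{equation}
    \label{eq:mac2}
    \int_{a(x)<s/2}Tg(x)\,dx\leq3^dd\,s\int g\,d\sigma\,.
  \end{equation}
\end{lemma}
\begin{proof}
  Write $a=a(x)$. The set $x+S_x$ lies in $B$ and is symmetric about
  $x$, so the norms of its points belong to $[1-2a,1]$. Consider the
  convex function $f=\frac12\|\cdot\|^2$. Its Hessian at a normal point
  $z\in\partial B$ is $H_z$ plus the tensor square of the gradient of
  the norm, so $\det D^2f=\kappa$ by (\ref{eq:gram}).

  Let $\ell$ be a subgradient of $f$ at $x'\in x+\frac12S_x$. For
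  $y\in S_x$,
  \begin{displaymath}
    \tfrac12\langle\ell,y\rangle\leq f(x'+y/2)-f(x')\leq2a\,,
  \end{displaymath}
  so that $\ell\in4aS_x^\circ$, where $S_x^\circ$ is the polar body. The
  dual norm of $\ell$ equals $\|x'\|\in[1-2a,1]$. Integration along rays
  shows that the points with dual norm in this interval occupy at most
  the fraction $1-(1-2a)^d\leq2da$ of any set that is star-shaped about
  the origin. For a convex $f$, the integral of $\det D^2f$ over a Borel
  set does not exceed the volume of its image under the subdifferential
  \cite[Sec.~4]{mcc}. Therefore
  \begin{displaymath}
    2^{-d}\mu_d(S_x)\,T\kappa(x)\leq2da\,(4a)^d\mu_d(S_x^\circ)\,.
  \end{displaymath}
  By the Blaschke--Santal\'o inequality, $\mu_d(S_x)\mu_d(S_x^\circ)$ is
  bounded in terms of $d$. Thus $\mu_d(S_x)^2\,T\kappa(x)\leq
  c_1^2a^{d+1}$, and (\ref{eq:mac1}) follows from Jensen's inequality
  $(T\kappa)^{-1/2}\leq T(\kappa^{-1/2})$.

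  Let $x'=x+y/2$ with $y\in S_x$. Then $a(x')\leq2a$ and
  $x\in x'+S_{x'}$. Since $x=\frac23x'+\frac13(x-y)$, we also have
  $\frac23S_{x'}\subset S_x$. So the kernel $2^d/\mu_d(S_x)$ of $T$ is at
  most $3^d/\mu_d(S_{x'})$, and its integral over $x$ for fixed $x'$ is
  at most $3^d$. By Fubini's theorem, the left-hand side of
  (\ref{eq:mac2}) is at most $3^d\int_{a(x')<s}g(x')\,dx'$, which gives
  the claim.
\end{proof}

Let $p(s,R)$ be the probability that $\xi_1,\xi_2$ form a long pair with
$|\xi_1+\xi_2|\leq2R\sqrt s$. The pointwise limit in the following proof
is known from the study of convolution bodies, cf.\ \cite{schm}.

\begin{lemma}
  \label{le:pair}
  For every norm,
  \begin{displaymath}
    \limsup_{s\downarrow0}s^{-\gamma}p(s)\leq2c_B\leq
    \lim_{R\to\infty}\liminf_{s\downarrow0}s^{-\gamma}p(s,R)\,.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Let $z\in\partial B$ be normal, $x=(1-a)z$, and
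  $y=ay_0z+\sqrt a\,y'$ with $y'\perp\nu(z)$. As $a\downarrow0$,
  \begin{displaymath}
    a^{-1}\big(\max_\pm\|x\pm y\|-1\big)\to|y_0|+\tfrac12H_z(y',y')-1
  \end{displaymath}
  locally uniformly in $(y_0,y')$. The Jacobian of this substitution is
  $a^{(d+1)/2}\langle z,\nu(z)\rangle$. By (\ref{eq:gram}), the volume of
  the set where the limit is negative, multiplied by
  $\langle z,\nu(z)\rangle$, equals
  \begin{displaymath}
    u(z)=2^{\frac{d+1}2}\gamma c_0\,\kappa(z)^{-1/2}\in(0,\infty]\,.
  \end{displaymath}
  Note that $2^dd\int u\,d\sigma\int_0^{s/2}a^{(d+1)/2}da=2c_Bs^\gamma$.
  A lower bound for $p(s,R)$ is obtained if $S_x$ in (\ref{eq:p}) is
  replaced by $S_x\cap\{|y|\leq R\sqrt a\}$. So the second inequality
  follows from Fatou's lemma and monotone convergence in $R$.

  For the first one assume $c_B<\infty$, so that $\kappa>0$ almost
  everywhere. If $\kappa(z)>0$, the rescaled sets $S_x$ are uniformly
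  bounded for small $a$, since they are convex, contain the origin and
  miss a large sphere. Hence $u_a(z)=a^{-(d+1)/2}\mu_d(S_x)\to u(z)$.
  For $l>0$ put $g_l=(\kappa^{-1/2}-l)_+$. By (\ref{eq:mac1}),
  \begin{displaymath}
    u_a(z)\leq\min(u_a(z),c_1l)+c_1Tg_l(x)\,.
  \end{displaymath}
  Insert this into (\ref{eq:p}). Bounded convergence for the first term
  and (\ref{eq:mac2}) for the second give
  $\limsup s^{-\gamma}p(s)\leq2c_B+O(\int g_l\,d\sigma)$. Now let
  $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weibull}]
  Let $s=s_n=o(n^{-2/(d+1)})$. Apply the first part of
  Lemma~\ref{le:mayer} to the relation of being a long pair. Here
  $w=O(s)$, so $-\log Q_n(s)\leq(1+o(1))\binom n2p(s)$.

  Next, let $x\sim y$ mean that the pair is long and
  $|x+y|\leq2R\sqrt s$. The points related to $x$ have depth less than
  $s$ and lie in a Euclidean ball of radius $2R\sqrt s$. For small $s$
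  they are not related to each other, and $\sup q=O(s^{(d+1)/2})$. Thus
  $\theta\to0$ and
  \begin{displaymath}
    -\log Q_n(s)\geq-\log\tilde Q_n=(1+o(1))\binom n2p(s,R)\,.
  \end{displaymath}
  Lemma~\ref{le:pair} now yields (\ref{eq:weibull}). The limit law is
  the case $s_n=tn^{-4/(d+3)}$.

  Let $c_B<\infty$. By Lemma~\ref{le:phi} and dominated convergence,
  $0<\Phi_B(t)<c_Bt^\gamma$ for $t>0$, $\Phi_B(t)\sim c_Bt^\gamma$ at
  zero, and $\Phi_B(t)/t\to d/2$ at infinity. It suffices to prove
  (\ref{eq:uniform}) along sequences such that $n^{2/(d+1)}s_n$ tends to
  some $t_*\in[0,\infty]$. For $t_*=0$ it is (\ref{eq:weibull}).
  Otherwise it follows from (\ref{eq:main}), where the first term
  dominates if $t_*=\infty$. Finally, the left-hand side of
  (\ref{eq:weibull}) tends to $\Phi_B(t_*)t_*^{-\gamma}<c_B$ if
  $0<t_*<\infty$, and to zero if $t_*=\infty$ and $s_n\leq1$.
\end{proof}

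\section{The planar case}
\label{sec:plane}

Let $d=2$. For $0=v_0<v_1<\dots<v_j=L$ and $0<w_1<\dots<w_j<L$ put
\begin{displaymath}
  J=\sum_{i=1}^j\int_{v_{i-1}}^{v_i}(v-w_i)^2\,dv\,.
\end{displaymath}
Integrating over all such sequences, define
\begin{displaymath}
  W_{L,j}=\int e^{-J}\prod_{i=1}^{j-1}2(w_{i+1}-w_i)\,
  dv_1\cdots dv_{j-1}\,dw_1\cdots dw_j\,,\qquad
  W_L=\sum_{j\geq1}W_{L,j}\,.
\end{displaymath}
Since $J\geq0$, Dirichlet's integral gives
\begin{equation}
  \label{eq:crude}
  W_{L,j}\leq\frac{(2L)^{j-1}}{(j-1)!}\,\frac{L^{2j-1}}{(2j-1)!}\,.
\end{equation}
Let $D_{L,t}$ be the event in (\ref{eq:phi}), and consider the envelope
\begin{displaymath}
  G(v)=\min\{k+(v-w)^2:\ (w,k)\in\Pi'',\ w\in C_L\}\,,\quad v\in[0,L]\,.
\end{displaymath}
Its minimum is the smallest height $k$, and $\max G\leq\min G+L^2$.

\begin{lemma}
  \label{le:envelope}
  For all $L,t>0$,
  \begin{displaymath}
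    (t-L^2)W_L\leq e^{tL}\Prob{D_{L,t},\ \max G\leq t}
    \leq e^{tL}\mathbf{P}(D_{L,t})\leq(t+1/L)W_L\,.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Given $\Pi''$, the probability of $D_{L,t}$ is
  $\exp\{-\int_0^L(t-G)_+\}$. The graph of $G$ consists of finitely many
  parabolic arcs over intervals $[v_{i-1},v_i]$, with apices
  $(w_i,k_i)$, $w_1<\dots<w_j$. A further point $(w,k)$ would change $G$
  if and only if
  \begin{displaymath}
    k<G^*(w)=\max_{v\in[0,L]}\big(G(v)-(v-w)^2\big)\,.
  \end{displaymath}
  Note that $G^*\geq G\geq0$. By the multivariate Mecke formula
  \cite[Th.~4.4]{lp}, the sequence of apices has density
  $\exp\{-\int_0^LG^*\}$ on the set of sequences in which each apex
  contributes an arc. Since
  $k_{i+1}-k_i=(v_i-w_i)^2-(v_i-w_{i+1})^2$, we may replace
  $k_1,\dots,k_j$ by the free variables $y=\min G\geq0$ and
  $0<v_1<\dots<v_{j-1}<L$. The Jacobian is $\prod2(w_{i+1}-w_i)$.

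  Put $w_0=0$ and $w_{j+1}=L$. The function $G(v)-(v-w)^2$ has slope
  $2(w-w_i)$ on $[v_{i-1},v_i]$, so its maximum is attained at $v_i$ if
  $w_i\leq w\leq w_{i+1}$. Consider the staircase path through
  $(v_0,w_0),(v_0,w_1),(v_1,w_1),\dots,(v_j,w_{j+1})$ and put $u=v-w$.
  On this path $G(v)-G^*(w)=u^2$ and $dG=2u\,dv$, and $u=0$ at both
  ends. Integration by parts and $\int u^2du=0$ give
  \begin{displaymath}
    \int_0^LG^*-\int_0^LG=-\int u^2\,dw-\int G\,du
    =-\int u^2\,dw+2\int u^2\,dv=J\,.
  \end{displaymath}
  Consequently, $e^{tL}\mathbf{P}(D_{L,t})$ is obtained by inserting the
  factor
  \begin{displaymath}
    \int_0^\infty\exp\Big\{-\int_0^L(G-t)_+\Big\}\,dy
  \end{displaymath}
  into the definition of $W_L$. As $y\leq G\leq y+L^2$, this factor is at
  most $t+1/L$, and the values of $y$ with $\max G\leq t$ contribute at
  least $t-L^2$.
\end{proof}

\begin{lemma}
  \label{le:glue}
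  We have $L^{-1}\log W_L\to\tau_2$ as $L\to\infty$.
\end{lemma}
\begin{proof}
  The upper bound in Lemma~\ref{le:envelope} gives
  $t-\phi(t)\leq\liminf L^{-1}\log W_L$ for all $t$.

  Conversely, let $t=L^2+2/L$. By the lower bound and the pigeonhole
  principle, there are intervals $I_0$ and $I_1$ of length $1/L$ such
  that the event $D=D_{L,t}\cap\{G(0)\in I_0,\ G(L)\in I_1\}$ satisfies
  \begin{displaymath}
    \mathbf{P}(D)\geq\frac2L\,(L^3+3)^{-2}e^{-tL}W_L\,.
  \end{displaymath}
  The diameter of $I_0\cup I_1$ is at most $L^2+2/L$. Impose $D$ and its
  mirror image alternately on consecutive blocks of length $L$.

  Let $(v,h)\in\Pi'$ and $(w,k)\in\Pi''$ belong to different blocks. Let
  $e$ and $e'$ be the endpoints of these blocks that face each other,
  and let $g$ and $g'$ be the values of the respective envelopes there.
  Then $k+(w-e')^2\geq g'$. Furthermore, $g=k_0+(w_0-e)^2$ for a point
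  $(w_0,k_0)\in\Pi''$ from the block of $v$. Since
  $(v-w_0)^2\leq(v-e)^2+(w_0-e)^2$, the event $D_{L,t}$ implies
  $h+(v-e)^2\geq t-g$. Finally, $g-g'\leq(e-e')^2+2/L$: for adjacent
  blocks $g$ and $g'$ lie in the same interval, and otherwise
  $|e-e'|\geq L$. Therefore
  \begin{displaymath}
    h+k+(v-w)^2\geq h+k+(v-e)^2+(e-e')^2+(e'-w)^2\geq t-2/L=L^2\,.
  \end{displaymath}
  The blocks are independent, so $\phi(L^2)\leq-L^{-1}\log\mathbf{P}(D)$.
  This gives
  $\tau_2\geq L^2-\phi(L^2)\geq L^{-1}\log W_L-O(L^{-1}\log L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
  The operator (\ref{eq:osc}) has discrete spectrum, and its lowest
  eigenvalue $e(r)$ has a positive eigenfunction that decays rapidly
  together with its derivatives, see \cite[Ch.~XIII]{rs}. By the
  variational principle, $e(r)$ is continuous and strictly increasing
  for $r\geq0$, and $e(r)\geq e(0)+r^2/4$. The trial function
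  $\exp\{-(u+1)^2/2\}$ gives $e(0)\leq-21/16$. So there is a unique
  $r>0$ with $e(r)=0$. Fix this $r$ and its eigenfunction $\chi>0$.

  Put $U(u)=u^3/3+ru$ and, for non-negative functions, define
  \begin{displaymath}
    \sA h(\alpha)=\int_\alpha^\infty e^{U(\alpha)-U(\beta)}h(\beta)\,d\beta\,,
    \qquad
    \sB h(\beta)=2\int_{-\infty}^\beta(\beta-\alpha)h(\alpha)\,d\alpha\,.
  \end{displaymath}
  Since $U$ is odd, both operators are symmetric with respect to the form
  $[h_1,h_2]=\int h_1(-u)h_2(u)\,du$. The substitution
  $\alpha_i=v_{i-1}-w_i$, $\beta_i=v_i-w_i$, with $v_j=L$ as a variable,
  preserves volume. It gives $w_{i+1}-w_i=\beta_i-\alpha_{i+1}$ and
  $J+rL=\sum(U(\beta_i)-U(\alpha_i))$. The constraints become
  $\alpha_i<\beta_i$, $\alpha_{i+1}<\beta_i$ and $\alpha_1<0<\beta_j$.
  With $\Ind_+$ denoting the indicator of $(0,\infty)$, we obtain
  \begin{equation}
    \label{eq:laplace}
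    \int_0^\infty e^{-rL}W_{L,j}\,dL=[\Ind_+,\sA(\sB\sA)^{j-1}\Ind_+]\,.
  \end{equation}

  Define $f(u)=\int_{-\infty}^ue^{U/2}\chi$ and $g=U'f-f'$. Since
  $U'\geq r>0$, the function $e^{-U/2}f$ decays rapidly at $\pm\infty$,
  and then so does $e^{-U/2}g$. In particular, $[f,g]$ and $[\Ind_+,f]$
  are finite. The equation for $\chi$ is equivalent to
  $f'''=U'f''+4uf'$, whence $g''=2f$. As $g$ and $g'$ vanish at
  $-\infty$, we have $g=\sB f$, so $g$ is positive and increasing.
  Moreover, $(e^{-U}f)'=-e^{-U}g$ shows that $f=\sA g$.

  Since $\Ind_+\leq g/g(0)$, the integrals (\ref{eq:laplace}) are at most
  $[\Ind_+,f]/g(0)$ for all $j$. By (\ref{eq:crude}), the sum of
  $W_{L,j}$ over $j>10L+1$ is bounded for $L\geq1$. Hence
  $\int_L^{L+1}e^{-rl}W_l\,dl=O(L)$, and Lemma~\ref{le:glue} yields
  $\tau_2\leq r$.

  The map $h\mapsto g^{-1}\sB\sA(gh)$ is the transition operator of a
  Markov chain. The finite measure $f(-u)g(u)\,du$ is invariant for it,
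  because $[f,\sB\sA(gh)]=[\sA\sB f,gh]=[f,gh]$. By the Poincar\'e
  recurrence theorem, the chain started at almost any point of $(0,1)$
  returns to $(0,1)$ infinitely often. Thus
  $\sum_j(\sB\sA)^j\Ind_+=\infty$ almost everywhere on $(0,1)$. The
  right-hand side of (\ref{eq:laplace}) equals
  $[\sA\Ind_+,(\sB\sA)^{j-1}\Ind_+]$ and $\sA\Ind_+>0$, so
  $\int_0^\infty e^{-rL}W_L\,dL=\infty$. Since $W_L$ is bounded on bounded
  intervals by (\ref{eq:crude}), Lemma~\ref{le:glue} yields
  $\tau_2\geq r$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{The Euclidean ball}

Here $\kappa=1$, $b=(4^{1-d}\mu_d(B)^2)^{1/(d+1)}$, and $c_B$ is the
constant in (\ref{eq:mm}). By (\ref{eq:uniform}), uniformly in $0<s<2$,
\begin{displaymath}
  \log Q_n(s)\sim dn\log\Big(1-\frac s2\Big)\,\frac{\phi(t)}t\,,\qquad
  t=n^{\frac2{d+1}}s/b\,.
\end{displaymath}
For the unit disk and fixed $s\in(0,2)$, Theorem~\ref{th:main} reads
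\begin{displaymath}
  Q_n(s)=\Big(1-\frac s2\Big)^{2n}
  \exp\Big\{\big(\tau_2(\pi/2)^{2/3}+o(1)\big)n^{1/3}\Big\}\,.
\end{displaymath}

\begin{theorem}
  \label{th:euclid}
  Let $B$ be the Euclidean unit ball and $s_n\in(0,1]$. Then
  $Q_n(s_n)\sim\exp\{-c_Bn^2s_n^\gamma\}$ if and only if
  \begin{displaymath}
    s_n=o\big(n^{-\max(\frac3{d+2},\frac4{d+5})}\big)\,.
  \end{displaymath}
  The supremum over $t>0$ of the absolute difference between the two
  sides of (\ref{eq:mm}) is of exact order $n^{-\min(d-1,4)/(d+3)}$.
\end{theorem}
\begin{proof}
  The set $S_x$ is the union of two caps of height $a(x)$. By
  (\ref{eq:p}), $p(s)$ is proportional to
  $\int_0^{s/2}(1-a)^m\int_0^a(2y-y^2)^{m/2}\,dy\,da$. Hence
  $p(s)=2c_Bs^\gamma(1-c_2s+O(s^2))$ with $c_2>0$.

  A long pair satisfies $|x+y|^2\leq4s$ by the parallelogram law. So, for
  small $s$, the relation of being a long pair has no three pairwise
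  related points, and $\sup q=O(s^{(d+1)/2})$. From $w=O(s)$ and
  $p^2/w\leq p_2\leq p\sup q$ we get $p_2\asymp s^{d+2}$. If $n\geq3$ and
  $ns^{(d+1)/2}$ is sufficiently small, then (\ref{eq:mayer}) gives
  \begin{equation}
    \label{eq:second}
    \log Q_n(s)+c_Bn^2s^\gamma\asymp
    ns^\gamma+n^2s^{\gamma+1}+n^3s^{d+2}\,,
  \end{equation}
  since all three corrections are positive. This proves the first
  assertion if $s_n=o(n^{-2/(d+1)})$. For any other sequence the stated
  condition fails, and the left-hand side of (\ref{eq:second}) is
  unbounded by the end of the proof of Theorem~\ref{th:weibull}.

  For $s=tn^{-4/(d+3)}$ and $t\leq\log n$, (\ref{eq:second}) shows that
  \begin{displaymath}
    Q_n(s)-e^{-c_Bt^\gamma}\asymp e^{-c_Bt^\gamma}
    \big(t^\gamma n^{-1}+t^{\gamma+1}n^{-\frac4{d+3}}
    +t^{d+2}n^{-\frac{d-1}{d+3}}\big)\,.
  \end{displaymath}
  For $t>\log n$ both terms on the left are $o(1/n)$ by monotonicity.
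\end{proof}

The exponent $(d-1)/(d+3)$ appears in \cite{lm}, where it comes from the
error of the Poisson approximation. For $d\geq6$ this error is smaller
than the one caused by replacing the Poisson mean with its limit.

\subsection{The $\ell_p$-balls}

For the $\ell_p$-norm with $1<p<\infty$, the identity
$\kappa=\det D^2(\frac12\|\cdot\|^2)$ gives
$\kappa(z)=(p-1)^{d-1}\prod|z_i|^{p-2}$. Under $\sigma$ the vector
$(|z_1|^p,\dots,|z_d|^p)$ has the Dirichlet distribution with all
parameters equal to $1/p$. Thus the Weibull law of
Theorem~\ref{th:weibull} holds exactly for $1<p<4$, with
\begin{displaymath}
  c_B=\frac{2^{d-2}dc_0}{\mu_d(B)(p-1)^{m/2}}\;
  \frac{\Gamma(\frac dp)\,\Gamma(\frac2p-\frac12)^d}
  {\Gamma(\frac1p)^d\,\Gamma(\frac{2d}p-\frac d2)}\,.
\end{displaymath}
For $p=1$ and $p=\infty$, as for every polytope, $c_B=\infty$ and
$\Psi_B=0$. For the cube this agrees with the exact formula
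$Q_n(s)=(1-s/2)^{d(n-1)}(1+(n-1)s/2)^d$.

\subsection{Samples from other sets}

Fix $r>0$ and let the points be uniform in a bounded Borel set $W$ whose
interior contains a translate of $\frac r2B$. Then $\frac2rW$ lies
between translates of $\rho B$ and $\rho'B$ for some $1<\rho<\rho'$.
Since $\sC(\cdot)$ is monotone, (\ref{eq:scaling}) and
Theorem~\ref{th:main} give
\begin{displaymath}
  \log\Prob{\diam P_n\leq r}=n\log\frac{\mu_d(\frac r2B)}{\mu_d(W)}
  +\big(\Psi_B(\infty)+o(1)\big)n^{\frac{d-1}{d+1}}\,.
\end{displaymath}
The event on the left says that the random geometric graph with
connection radius $r$ is complete. By (\ref{eq:asa}) and the affine
isoperimetric inequality \cite[Sec.~10.5]{schn}, the coefficient
$\Psi_B(\infty)$ is largest when $B$ is an ellipsoid.

\end{document}
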